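\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in,letterpaper]{geometry}
\usepackage{amssymb,amsthm,mathrsfs,enumitem,microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\fluidD}{\mathscr{D}}
\newcommand{\confD}{\mathcal{D}}
\newcommand{\U}{\mathbf{U}}

\begin{document}

\title[Imploding hollow vortices]{A short construction of imploding hollow vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
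A theorem of Chen, Walsh, and Wheeler states that every non-degenerate collapsing configuration of point vortices is the limit of an analytic family of self-similarly imploding hollow vortices. We give a short, self-contained proof. The kinematic and dynamic conditions on each vortex boundary are merged into one polynomial identity, which is posed in a Banach algebra of Laurent series. Its linearization at the point vortices is inverted by comparing coefficients, so neither singular integrals nor Fredholm theory are needed.

The argument also shows that the vortex boundaries are real analytic. It supplies a sink term that is absent from the original ansatz and corrects the expansion of the Bernoulli constants.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The point vortex model of Helmholtz~\cite{helmholtz} allows finite-time singularities. Gr\"obli~\cite{grobli} found triples of vortices that spiral into one point while the triangle they span keeps its shape; see~\cite{aref} for a modern account. Vortex patches cannot reproduce this behavior, since they exist for all time~\cite{yudovich}.

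\emph{Hollow vortices} can. These are bubbles of spatially constant pressure around which an ideal fluid circulates, and their study goes back at least to Pocklington~\cite{pocklington}. Small steady hollow vortices near point vortex equilibria were constructed by Traizet~\cite{traizet} through minimal surfaces, and by Chen, Walsh, and Wheeler~\cite{cww23} through layer potentials. The second method has been carried over to periodic configurations~\cite{ow} and, in~\cite{cww25}, to collapsing ones. Our purpose is to give a simpler proof of the main theorem of~\cite{cww25}.

\subsection{Governing equations}

Identify $\R^2$ with $\C$. At time $t$ the fluid fills the exterior $\fluidD(t)$ of $M$ Jordan domains with disjoint closures, called the \emph{cores}. Its velocity and pressure satisfy
\begin{equation}\label{euler}
  \partial_t \mathbf u+(\mathbf u\cdot\nabla)\mathbf u=-\nabla p,
  \qquad \nabla\cdot\mathbf u=\nabla^\perp\cdot\mathbf u=0
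  \qquad\text{in }\fluidD(t).
\end{equation}
The boundary of the $k$-th core moves with the fluid, carries a pressure $p_k(t)$ that depends only on time, and has circulation $\gamma_k\ne0$.

Given a collapse time $\kappa\in(0,\infty)$ and a rotation rate $\Omega\in\R$, put
\[
  a:=\frac1{2\kappa}+i\Omega,\qquad L(t):=(1-t/\kappa)^{\kappa\bar a},
  \qquad\text{so that}\qquad |L|^2=1-\frac t\kappa,\quad \frac{\dot L}{L}=-\frac{\bar a}{|L|^2}.
\]
(In~\cite{cww25} the constant $a$ is written $i\boldsymbol\Omega$.) Let $\fluidD$ be a fixed domain with cores $\mathscr V_k$ and counterclockwise boundaries $\Gamma_k=\partial\mathscr V_k$. Let $W$ be a multivalued holomorphic function on $\fluidD$ whose derivative $W_z$ is single valued and vanishes at infinity. We look for \emph{self-similar} flows, with $\fluidD(t)=L(t)\fluidD$ and velocity potential $\re W(z)$, where $z=x/L(t)$. Such a flow has $\overline{\mathbf u}=W_z/L$, and its particles move according to
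\[
  \dot z=\frac{\U(z)}{|L|^2},\qquad \U:=\overline{W_z}+\bar a z .
\]
We call $\U$ the \emph{relative velocity}. By Bernoulli's law, \eqref{euler} holds with
\[
  p=-\partial_t\re W(x/L)-\tfrac12|\mathbf u|^2
   =-\frac{\re(\bar azW_z)+\frac12|W_z|^2}{|L|^2}
   =\frac{|a|^2|z|^2-|\U|^2}{2(1-t/\kappa)} .
\]
The boundary conditions therefore reduce to the \emph{steady problem} of~\cite[Section 2.2]{cww25}: for $k=1,\dots,M$ and some real constants $q_k$,
\begin{subequations}\label{steady}
\begin{gather}
  \U\text{ is tangent to }\Gamma_k, \label{kinematic}\\
  |\U|^2=2q_k+|a|^2|z|^2\quad\text{on }\Gamma_k, \label{dynamic}\\
  \re\oint_{\Gamma_k}W_z\,dz=\gamma_k. \label{circulation}
\end{gather}
\end{subequations}
The $k$-th core has area $(1-t/\kappa)|\mathscr V_k|$ and pressure $p_k(t)=-q_k/(1-t/\kappa)$. When all $q_k\neq0$, the cores shrink to the origin and $|p_k(t)|\to\infty$ as $t\nearrow\kappa$. The solution is then said to \emph{implode}.

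\subsection{Informal statement of results}

Let $\Lambda=(\zeta_1,\dots,\zeta_M,\gamma_1,\dots,\gamma_M,\kappa,\Omega)$, with distinct $\zeta_k\in\C$, nonzero $\gamma_k\in\R$, and $\kappa,\Omega$ as above. Point vortices of strengths $\gamma_k$ at the positions $L(t)\zeta_k$ obey the Kirchhoff--Helmholtz equations exactly when
\[
  \mathcal V_k(\Lambda):=\sum_{j\ne k}\frac{\gamma_j}{2\pi i}\frac1{\zeta_k-\zeta_j}+a\overline{\zeta_k}=0,
  \qquad k=1,\dots,M .
\]
Such a \emph{collapsing configuration} $\Lambda_0$ is \emph{non-degenerate} if the real-linear map $D\mathcal V(\Lambda_0)$ is onto $\C^M$. In that case we fix any splitting $\Lambda=(\lambda,\lambda')$, with $\lambda$ in a real $2M$-dimensional space $\mathcal P$, for which $D_\lambda\mathcal V(\Lambda_0)$ is invertible. (It makes no difference below whether $(\kappa,\Omega)$ or $a$ is used as a coordinate.) The following is~\cite[Theorem 1.3]{cww25}, with analyticity of the boundaries added.

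\begin{theorem}[$M$ imploding hollow vortices]\label{main}
Let $\Lambda_0=(\lambda_0,\lambda_0')$ be a non-degenerate collapsing configuration of $M$ point vortices. For some $\rho_1>0$ there is a real-analytic family
\[
  \mathscr K=\{(\U^\rho,\mathscr V^\rho,\lambda^\rho):0\le\rho<\rho_1\}
\]
with the following properties. For $\rho>0$, the relative velocity $\U^\rho$ and the cores $\mathscr V^\rho$ form an imploding solution of~\eqref{steady} with real-analytic boundaries, whose circulations, collapse time, and rotation rate are those of $(\lambda^\rho,\lambda_0')$. At $\rho=0$ the family is the point vortex configuration:
\begin{equation}\label{limit}
  \U^0=\sum_{k=1}^M\frac{\gamma_k}{2\pi}\frac{i(z-\zeta_k)}{|z-\zeta_k|^2}+\frac{z}{2\kappa}-i\Omega z,
  \qquad \mathscr V^0=\{\zeta_1,\dots,\zeta_M\},\qquad \lambda^0=\lambda_0 .
\end{equation}
\end{theorem}

Theorem~\ref{precise} is the precise version, and includes the leading-order asymptotics. The results of~\cite{cww25} on a single vortex are independent of this theorem and are not discussed here.

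The proof in~\cite{cww25} represents the unknowns by layer potentials with real H\"older densities, keeps \eqref{kinematic} and \eqref{dynamic} as separate equations, and relies on~\cite{cww23} for the Fredholm analysis of the linearized system. We use instead the fact that a complex number is real with modulus $r$ exactly when its square is $r^2$. This turns the two conditions into one polynomial equation for complex-valued functions on the circle. To leading order, its Fourier modes $n\ge2$ determine the shape of the core, the mode $n=1$ is the point vortex equation, and the modes $n\le0$ determine the velocity field and the Bernoulli constant. The implicit function theorem is the only substantial tool.

Several ingredients are borrowed. The circular conformal domain, the scalings in the core radius $\rho$, and the plan of applying the implicit function theorem at $\rho=0$ are from~\cite{cww23,cww25}. Writing both free boundary conditions as one complex equation is a familiar device when the boundary speed is constant, and a squared form of it underlies Traizet's correspondence~\cite{traizet}. Closest in technique is the work of Kunz, Tanveer, and Crowdy~\cite{ktc}, which builds on earlier work of Crowdy and Tanveer. They solve one complex equation for a single steady vortex in shear and strain, using a fixed point argument for absolutely convergent Laurent series, and obtain analytic boundaries. The point of the present paper is that the squared equation accommodates the variable boundary speed in~\eqref{dynamic}, and makes the point vortex limit for several cores elementary.

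One correction to~\cite{cww25} is needed. A shrinking core acts on the fluid as a sink, but the multi-vortex ansatz there has no flux through $\Gamma_k$. Including the sinks leaves the statement of Theorem~\ref{main} unchanged. Its precise form \cite[Theorem 4.4]{cww25} is recovered in Appendix~\ref{appendix}, with the sinks added and with a corrected expansion of the Bernoulli constants.

\subsection{Plan of the article}

Section~\ref{prelim} introduces the function spaces and the single boundary equation. In Section~\ref{multiple} we solve this equation, prove Theorem~\ref{main}, and check that it applies to every collapsing trio. Appendix~\ref{appendix} translates the result into the variables of~\cite{cww25}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

Write $\tau=e^{i\theta}$ for a point of the unit circle $\T$. Let $\W$ be the space of complex-valued functions
\[
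  h(\tau)=\sum_{n\in\mathbb Z}\hat h_n\tau^n
  \qquad\text{with}\qquad
  \|h\|:=\sum_{n\in\mathbb Z}2^{|n|}|\hat h_n|<\infty .
\]
This is a Banach algebra, complex conjugation is an isometry of it, and it embeds continuously in $C^\ell(\T)$ for every $\ell$. For $m=1,2$, let $\W_m\subset\W$ be the closed subspace of power series $h(s)=\sum_{n\ge m}\hat h_ns^n$. These are holomorphic for $|s|<2$. When $h_k$ is one of several such functions, $h_{k,n}$ denotes its $n$-th coefficient. We will use the bounded linear operator
\[
  I\colon\W_1\to\W_1,\qquad (Ih)(s):=-\sum_{n\ge2}\frac{\hat h_n}{n-1}s^{n-1}.
\]

\subsection{Complex-variable formulation}

For small real $\rho$, let
\[
  \confD_\rho:=\{\zeta\in\C:|\zeta-\zeta_k|>|\rho|\text{ for }k=1,\dots,M\}.
\]
We seek $\fluidD$ as the image of $\confD_\rho$ under a conformal map $f$, and we set $w:=W\circ f$. Then $\overline{\U}\circ f=w_\zeta/f_\zeta+a\bar f$.

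\begin{lemma}[One boundary equation]\label{one equation}
Let $\rho\ne0$ and $q_k>0$. Suppose that $f$ and $w_\zeta$ are holomorphic near $\overline{\confD_\rho}$, and that $f$ is injective with $f_\zeta\neq0$ on $\overline{\confD_\rho}$. Then \eqref{kinematic} and \eqref{dynamic} both hold if and only if
\begin{equation}\label{square}
  \big(i\rho\tau\,(w_\zeta+a\bar f f_\zeta)\big)^2=\rho^2|f_\zeta|^2\big(2q_k+|a|^2|f|^2\big)
  \qquad\text{at }\zeta=\zeta_k+\rho\tau,\ \tau\in\T .
\end{equation}
\end{lemma}

\begin{proof}
The curve $z(\theta)=f(\zeta_k+\rho e^{i\theta})$ parameterizes $\Gamma_k$, with $z_\theta=i\rho\tau f_\zeta\ne0$. So \eqref{square} reads $X^2=R$, where $X:=\overline{\U}z_\theta$ and $R:=|z_\theta|^2(2q_k+|a|^2|z|^2)>0$. This holds exactly when $X$ is real and $|X|^2=R$, and these two statements are \eqref{kinematic} and \eqref{dynamic}.
\end{proof}

\subsection{Analytic maps}

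Sums, products, and compositions of real-analytic maps into $\W$ are real analytic. We need one further example.

\begin{lemma}[Substitution]\label{substitution}
The map $(h,x)\mapsto h(x)=\sum_{n\ge1}\hat h_nx^n$ is real analytic from $\W_1\times\{x\in\W:\|x\|<2\}$ to $\W$.
\end{lemma}

\begin{proof}
The $n$-th term is a continuous complex polynomial in $(h,x)$ of norm at most $\|h\|(\|x\|/2)^n$. The series thus converges locally uniformly, and its sum is holomorphic.
\end{proof}

The implicit function theorem will be used in the following form; see~\cite[Section 4.5]{bt}.

\begin{theorem}[Analytic implicit function theorem]\label{ift}
Let $\X$ and $\mathscr Y$ be real Banach spaces, and let $\F$ be a real-analytic map from a neighborhood of $(u^0,0)\in\X\times\R$ to $\mathscr Y$. Assume that $\F(u^0,0)=0$ and that $D_u\F(u^0,0)$ is an isomorphism. Then the zeros of $\F$ near $(u^0,0)$ are exactly the points $(u^\rho,\rho)$ of a real-analytic curve $\rho\mapsto u^\rho$ through $u^0$.
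\end{theorem}

\section{Multiple imploding hollow vortices}\label{multiple}

Fix a non-degenerate $\Lambda_0=(\lambda_0,\lambda_0')$. From now on $\Lambda=(\lambda,\lambda_0')$, so that $\zeta_k$, $a$, and $c_k:=\gamma_k/2\pi$ are analytic functions of $\lambda$ near $\lambda_0$.

\subsection{Abstract operator equation}

The unknown $u=(\varphi,\psi,Q,\lambda)$ is taken from the real Banach space
\[
  \X:=\big\{(\varphi,\psi,Q,\lambda)\in\W_2^M\times\W_1^M\times\R^M\times\mathcal P:\
  \psi_{k,1}\in\R\text{ for all }k\big\},
\]
and will be close to $u^0:=(0,0,0,\lambda_0)$. Put $s_j:=\rho/(\zeta-\zeta_j)$. We make the ansatz
\begin{equation}\label{ansatz}
  f=\zeta+\rho^2\sum_{j}(I\varphi_j)(s_j),\qquad
  w_\zeta=\sum_j\Big(\frac{c_j}{i(\zeta-\zeta_j)}+\psi_j(s_j)\Big),\qquad
  2\rho^2q_k=c_k^2+\rho Q_k .
\end{equation}
Both $f-\id$ and $w_\zeta$ vanish at infinity, and they are holomorphic wherever $|\zeta-\zeta_j|>|\rho|/2$ for all $j$. Since $\rho\,\partial_\zeta s_j=-s_j^2$, we have
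\begin{equation}\label{derivative and period}
  f_\zeta=1+\rho\sum_j\varphi_j(s_j),\qquad
  \oint_{|\zeta-\zeta_k|=|\rho|}w_\zeta\,d\zeta=\gamma_k+2\pi i\rho\,\psi_{k,1}.
\end{equation}
Thus the circulation condition is built in, and the real number $\psi_{k,1}$ measures the flux through the $k$-th boundary.

At $\zeta=\zeta_k+\rho\tau$, a sum $\sum_jh_j(s_j)$ with $h\in\W_1^M$ takes the value
\[
  \Tr_kh:=h_k(\bar\tau)+\sum_{j\ne k}h_j\Big(\frac{\rho}{\zeta_k-\zeta_j+\rho\tau}\Big).
\]
For $j\neq k$, the geometric series shows that $(\zeta_k-\zeta_j+\rho\tau)^{-1}\in\W$ is analytic in $(\lambda,\rho)$ near $(\lambda_0,0)$. By Lemma~\ref{substitution}, $\Tr_kh\in\W$ is therefore analytic in $(h,\lambda,\rho)$. At $\rho=0$ it equals $h_k(\bar\tau)$. On the same circle, $f=f_k$ and $w_\zeta+a\bar ff_\zeta=c_k/(i\rho\tau)+G_k$, where
\[
  f_k:=\zeta_k+\rho\tau+\rho^2\Tr_kI\varphi,\qquad
  G_k:=\sum_{j\ne k}\frac{c_j}{i(\zeta_k-\zeta_j+\rho\tau)}+\Tr_k\psi+a\overline{f_k}\,(1+\rho\Tr_k\varphi).
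\]
Hence \eqref{square} becomes
\[
  (c_k+i\rho\tau G_k)^2=|1+\rho\Tr_k\varphi|^2\big(c_k^2+\rho Q_k+\rho^2|a|^2|f_k|^2\big).
\]
Cancel $c_k^2$ and divide by $\rho$. For $\rho\neq0$, the equation is then equivalent to $\F_k(u,\rho)=0$, where
\begin{equation}\label{F}
\begin{split}
  \F_k(u,\rho):={}&2ic_k\tau G_k-\rho\tau^2G_k^2-c_k^2\big(2\re\Tr_k\varphi+\rho|\Tr_k\varphi|^2\big)\\
  &-|1+\rho\Tr_k\varphi|^2\big(Q_k+\rho|a|^2|f_k|^2\big).
\end{split}
\end{equation}
This is a polynomial in analytic maps and their conjugates. So $\F=(\F_1,\dots,\F_M)$ is real analytic from a neighborhood of $(u^0,0)$ in $\X\times\R$ to $\W^M$. At $\rho=0$ we have $G_k=\mathcal V_k(\Lambda)+\psi_k(\bar\tau)$, and so
\begin{equation}\label{F at zero}
  \F_k(u,0)=2ic_k\tau\big(\mathcal V_k(\Lambda)+\psi_k(\bar\tau)\big)-2c_k^2\re\varphi_k(\bar\tau)-Q_k .
\end{equation}
In particular, $\F(u^0,0)=0$.

\subsection{Linear analysis}

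\begin{lemma}[Invertibility]\label{invertible}
The derivative $D_u\F(u^0,0)\colon\X\to\W^M$ is an isomorphism.
\end{lemma}

\begin{proof}
Evaluate all parameters at $\Lambda_0$. By \eqref{F at zero}, the equation $D_u\F(u^0,0)\dot u=y$ reads
\[
  2ic_k\tau\big(D_\lambda\mathcal V_k\,\dot\lambda+\dot\psi_k(\bar\tau)\big)-2c_k^2\re\dot\varphi_k(\bar\tau)-\dot Q_k=y_k .
\]
Recall that $\dot\varphi_{k,1}=0$. Comparing the coefficients of each power of $\tau$ gives the equivalent system
\begin{equation}\label{table}
\begin{aligned}
  &\tau^n\ (n\ge2): & -c_k^2\,\overline{\dot\varphi_{k,n}}&=y_{k,n},\\
  &\tau^1: & 2ic_k\,D_\lambda\mathcal V_k\,\dot\lambda&=y_{k,1},\\
  &\tau^0: & 2ic_k\,\dot\psi_{k,1}-\dot Q_k&=y_{k,0},\\
  &\tau^{-n}\ (n\ge1):\qquad & 2ic_k\,\dot\psi_{k,n+1}-c_k^2\,\dot\varphi_{k,n}&=y_{k,-n}.
\end{aligned}
\end{equation}
As $c_k\ne0$, the first line determines $\dot\varphi_k$. The second, taken for all $k$, determines $\dot\lambda$ by non-degeneracy. The imaginary and real parts of the third determine the real numbers $\dot\psi_{k,1}$ and $\dot Q_k$. The fourth determines the rest of $\dot\psi_k$. Summing these formulas against the weights $2^n$ shows that $\dot u\in\X$ and $\|\dot u\|\le C\|y\|$.
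\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Following~\cite{cww23,cww25}, we introduce the strain induced at $\zeta_k$ by the other vortices of $\Lambda_0$,
\[
  S_k:=-\frac12\sum_{j\ne k}\frac{\gamma_j}{2\pi i}\frac1{(\zeta_k-\zeta_j)^2}.
\]
Theorem~\ref{main} consists of parts (a) and (b) of the next result.

\begin{theorem}[Vortex desingularization]\label{precise}
Let $\Lambda_0$ be a non-degenerate collapsing configuration. There exist $\rho_1>0$ and a real-analytic curve $u^\rho=(\varphi^\rho,\psi^\rho,Q^\rho,\lambda^\rho)\in\X$, $|\rho|<\rho_1$, passing through $u^0$ at $\rho=0$, for which the following hold.
\begin{enumerate}[label=\rm(\alph*)]
\item \textup{(Solutions)} For $\rho\ne0$, the function $f$ in \eqref{ansatz} maps $\confD_\rho$ conformally onto the exterior $\fluidD^\rho$ of $M$ real-analytic Jordan domains with disjoint closures. The function $W_z=(w_\zeta/f_\zeta)\circ f^{-1}$ solves \eqref{steady} with parameters $(\lambda^\rho,\lambda_0')$ and with all $q_k>0$.
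\item \textup{(Analyticity)} The boundary parameterizations $f_k\in\W$ are analytic in $\rho$ and reduce to the constants $\zeta_k$ at $\rho=0$. With $\fluidD^0:=\confD_0$, the relative velocity $\U^\rho(z)$ is jointly analytic on $\{(\rho,z):|\rho|<\rho_1,\ z\in\fluidD^\rho\}$, and $\U^0$ is given by \eqref{limit}.
\item \textup{(Asymptotics)} With the parameters on the right evaluated at $\Lambda_0$, and with errors measured in $\X$,
\begin{equation}\label{asymptotics}
\begin{aligned}
  \varphi_k^\rho(s)&=-\rho\,\frac{8\pi i\,\overline{S_k}}{\gamma_k}\,s^2+O(\rho^2),
  &\qquad \psi_k^\rho(s)&=-\rho\Big(\frac{s}{2\kappa}+2\overline{S_k}\,s^3\Big)+O(\rho^2),\\
  Q_k^\rho&=-\rho\Big(\frac{\gamma_k\Omega}{\pi}+|a|^2|\zeta_k|^2\Big)+O(\rho^3),
  &\lambda^\rho&=\lambda_0+O(\rho^2).
\end{aligned}
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{invertible} and Theorem~\ref{ift} give the curve, with $\F(u^\rho,\rho)=0$. Choose $\rho_1$ so small that along it the closed disks $\{|\zeta-\zeta_k|\le|\rho|\}$ are disjoint and
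\[
  0<\kappa<\infty,\qquad c_k\neq0,\qquad c_k^2+\rho Q_k>0,\qquad \delta:=|\rho|\sum_j\|\varphi_j\|<1 .
\]

(a) Let $\rho\neq0$. We first show that $f$ is injective, by the standard trick of extending it by reflection. Inside the $j$-th disk, replace $s_j$ by $\overline{(\zeta-\zeta_j)}/\rho$, which agrees with $s_j$ on the boundary circle. The new function maps $\C$ into $\{|s|\le1\}$ and has Lipschitz constant $1/|\rho|$. On that disk, $|(I\varphi_j)'(s)|=|\varphi_j(s)/s^2|\le\|\varphi_j\|$. So \eqref{ansatz} now defines an extension $\tilde f\colon\C\to\C$ of $f|_{\overline{\confD_\rho}}$ such that $\tilde f-\id$ has Lipschitz constant at most $\delta<1$. By the contraction principle, $\tilde f$ is a homeomorphism of the plane. The images $\mathscr V_k$ of the $M$ open disks are thus Jordan domains with disjoint closures and exterior $f(\confD_\rho)$.

By \eqref{derivative and period}, $|f_\zeta-1|\le\delta<1$ on $\overline{\confD_\rho}$. Since $f$ is holomorphic across the circles, each $\Gamma_k$ is a real-analytic curve, and $f$ preserves its orientation. The function $W_z$ is holomorphic up to the boundary and vanishes at infinity. As $q_k>0$, Lemma~\ref{one equation} turns $\F_k=0$ into \eqref{kinematic} and \eqref{dynamic}. Finally, \eqref{circulation} is the real part of the second identity in \eqref{derivative and period}.

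(b) The claim about $f_k$ is clear from its definition. Lemma~\ref{substitution}, applied with constant $x$, shows that $f$ and $w_\zeta$ are jointly analytic on $\{(\rho,\zeta):\zeta\in\confD_\rho\}$. On this set $(\rho,\zeta)\mapsto(\rho,f)$ is injective with nonzero Jacobian, so its inverse is analytic, and hence so is $\U^\rho(z)$. At $\rho=0$ we have $f=\id$ and $w_\zeta=\sum_jc_j/(i(\zeta-\zeta_j))$, which gives \eqref{limit}.

(c) At $u=u^0$ we have $G_k=\rho(2S_k\tau+a\bar\tau)+O(\rho^2)$. By \eqref{F}, the derivative $\dot u$ of the curve at $\rho=0$ therefore solves \eqref{table} with
\[
  y_k=-\partial_\rho\F_k(u^0,0)=-4ic_kS_k\tau^2+\Big(2c_k\Omega+|a|^2|\zeta_k|^2-\frac{ic_k}{\kappa}\Big).
\]
The four lines of \eqref{table} give, in order,
\[
  \dot\varphi_{k,2}=-\frac{4i\overline{S_k}}{c_k};\qquad \dot\lambda=0;\qquad
  \dot\psi_{k,1}=-\frac1{2\kappa},\quad \dot Q_k=-2c_k\Omega-|a|^2|\zeta_k|^2;\qquad
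  \dot\psi_{k,3}=-2\overline{S_k},
\]
and all other coefficients vanish. This proves \eqref{asymptotics} with errors $O(\rho^2)$.

To improve the error in $Q^\rho$, replace $(\varphi(s),\psi(s),Q,\lambda,\rho,\tau)$ by $(-\varphi(-s),\psi(-s),-Q,\lambda,-\rho,-\tau)$. This leaves $f_k$ and $G_k$ unchanged and reverses the sign of $\Tr_k\varphi$, so it reverses the sign of $\F_k$. By the uniqueness in Theorem~\ref{ift}, $Q^\rho$ is odd in $\rho$.
\end{proof}

In~\cite{cww25}, non-degeneracy is verified for one trio and one quartet by computer algebra. For trios it is in fact automatic.

\begin{corollary}[Imploding trios]
Every collapsing configuration with $M=3$ is non-degenerate, and hence gives rise to a family of imploding hollow vortex trios.
\end{corollary}

\begin{proof}
Let $d_1=\zeta_2-\zeta_3$, and define $d_2$ and $d_3$ cyclically. The identity $d_1(\mathcal V_2-\mathcal V_3)=0$ reads
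\[
  \gamma_2+\gamma_3+\gamma_1\frac{d_1^2}{d_2d_3}=-2\pi ia|d_1|^2 .
\]
Since $\re a\ne0$, the ratio $d_1^2/(d_2d_3)$ is not real. This recovers the classical fact that the centers are neither collinear nor the vertices of an equilateral triangle.

Suppose that $\eta\in\C^3$ satisfies $\re\sum_k\eta_kD\mathcal V_k(\Lambda_0)\dot\Lambda=0$ for all $\dot\Lambda$. Varying $a$ gives $\sum_k\eta_k\overline{\zeta_k}=0$, and translating all the centers gives $\sum_k\eta_k=0$. So $\eta_k=b\,d_1d_2d_3\,\overline{d_k}$ for some $b\in\C$. Varying $\gamma_1$ now gives
\[
  0=\im\Big(\frac{\eta_3}{d_2}-\frac{\eta_2}{d_3}\Big)=\big(|d_3|^2-|d_2|^2\big)\im(bd_1),
\]
and varying $\gamma_2$ and $\gamma_3$ gives the cyclic permutations of this equation. The three differences of squared side lengths sum to zero and do not all vanish, so at least two are nonzero. Then $bd_j$ is real for two non-parallel sides, which forces $b=0$. Thus $D\mathcal V(\Lambda_0)$ is onto.
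\end{proof}

\appendix

\section{Comparison with the layer-potential formulation}\label{appendix}

We refer here to the June 2025 arXiv version of~\cite{cww25}. Its unknowns are real mean-zero densities $\mu_k,\nu_k$ on $\T$, together with the same $Q$ and $\lambda$ as ours. The densities enter through the operator
\[
  \mathcal Z^\rho\mu(\zeta):=\frac1{2\pi i}\sum_j\int_\T\frac{\mu_j(\sigma)\,\rho\,d\sigma}{\rho\sigma+\zeta_j-\zeta}
  =-\sum_j\sum_{n\ge1}\mu_{j,-n}\,s_j^n .
\]
Define $\mu_k(\tau):=-2\re(I\varphi_k)(\bar\tau)$ and $\nu_k(\tau):=-2\re(I\psi_k)(\bar\tau)$. Along our curve, these depend analytically on $\rho$ in every H\"older space $C^{\ell+\alpha}(\T)$. The ansatz \eqref{ansatz} becomes
\begin{equation}\label{translated}
  f=\id+\rho^2\mathcal Z^\rho\mu,\qquad
  w=\sum_j\Big(\frac{\gamma_j}{2\pi i}+\rho\psi_{j,1}\Big)\log(\zeta-\zeta_j)+\rho\mathcal Z^\rho\nu ,
\end{equation}
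and \eqref{asymptotics} gives
\[
  \mu_k^\rho=\frac{16\pi}{\gamma_k}\rho\re(iS_k\tau)+O(\rho^2),\qquad
  \nu_k^\rho=-2\rho\re(S_k\tau^2)+O(\rho^2),\qquad
  \lambda^\rho=\lambda_0+O(\rho^2).
\]
These three expansions are the ones stated in~\cite[Theorem 4.4]{cww25}. There are two differences.

First, the sinks $\rho\psi_{j,1}$ in \eqref{translated} do not appear in~\cite[Section 4.2]{cww25}, although a sink is included for the single vortex in Section 3 of that paper. They cannot be left out. By \eqref{kinematic}, the integral $\oint_{\Gamma_k}(W_z+a\bar z)\,dz$ is real, while $\oint_{\Gamma_k}\bar z\,dz=2i|\mathscr V_k|$. Every solution therefore satisfies
\[
  2\pi\rho\,\psi_{k,1}=\im\oint_{\Gamma_k}W_z\,dz=-\frac{|\mathscr V_k|}{\kappa}\ne0 .
\]
The discrepancy comes from the term $\re(\tau\cdot a\rho\bar\tau)=\rho/(2\kappa)$, which is dropped there when the kinematic condition is expanded.

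Second, the leading coefficient of $Q_k^\rho$ is given there as $|a|^2|\zeta_k|$, whereas \eqref{asymptotics} gives $-\gamma_k\Omega/\pi-|a|^2|\zeta_k|^2$. The circular vortex provides a check. For $M=1$ and $\zeta_1=0$, the equation $\F=0$ has the exact solution
\[
  \varphi_1=0,\qquad \psi_1(s)=-\frac{\rho s}{2\kappa},\qquad Q_1=-\frac{\gamma_1\Omega}{\pi}\rho-\frac{\rho^3}{4\kappa^2},
\]
in agreement with \eqref{asymptotics}.

\end{document}
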